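# An elementary proof of the convergence theorem for CAT(0) lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallucci and Sambusetti described the equivariant Gromov–Hausdorff limits of uniformly cocompact lattices of geodesically complete CAT(0) spaces. We prove their theorem in full from textbook facts. The proof uses neither their splitting and finiteness theorems nor the Breuillard–Green–Tao theorem. The new tool is a commutator inequality for isometries, which comes from two applications of the CAT(0) quadrilateral inequality.

## 1. Introduction

A *space* means a proper, geodesically complete CAT(0) space. A group Γ of isometries of a space X is *D-cocompact* if diam(Γ\X) ≤ D. A *lattice* is a discrete cocompact group of isometries. It is *nonsingular* if some point has trivial stabilizer.

Balls $B(x,r)$ are closed. For an isometry $g$ put
$$|g|_x=d(x,gx),\qquad \|g\|_{x,r}=\max_{y\in B(x,r)}|g|_y,\qquad \|g\|_x=\|g\|_{x,1},$$
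$$\tau(g)=\inf_x|g|_x,\qquad \operatorname{Min}(g)=\{x:|g|_x=\tau(g)\}.$$
The *free systole* $\operatorname{sys}(\Gamma)$ is the infimum of $\tau(g)$ over the elements $g\in\Gamma$ that fix no point. We write $G^\circ$ for the identity component of $G$.

The following is the main theorem of [CS24], called "Limits of CAT(0)-lattices" there.

**Theorem.** *Fix $D>0$. Let $\Gamma_j$ be $D$-cocompact lattices of spaces $X_j$, and suppose that $(\Gamma_j,X_j)\to(G,X)$ in the pointed equivariant Gromov–Hausdorff sense. Then $X$ is a proper, geodesically complete CAT(0) space, $G$ is closed and $D$-cocompact, and $M_j=\Gamma_j\backslash X_j$ converges to $M=G\backslash X$. Exactly one of the following cases occurs.*

*(i) **Non-collapsing:** $\liminf\operatorname{sys}(\Gamma_j)>0$. Then $G$ is totally disconnected. If the $\Gamma_j$ are nonsingular, then $G$ is discrete, and for all large $j$ there are an isomorphism $\alpha:\Gamma_j\to G$ and an $\alpha$-equivariant homotopy equivalence $X_j\to X$.*

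*(ii) **Collapsing:** $\operatorname{sys}(\Gamma_j)\to0$. Then $X$ splits isometrically and $G$-invariantly as $X'\times\mathbb R^\ell$, where $X'$ is a space and $\ell\ge1$. The group $G^\circ$ is the group of translations of $\mathbb R^\ell$, so $G$ is not discrete. The totally disconnected group $G'=G/G^\circ$ acts on $X'$ with finite kernel and with closed, totally disconnected image, and $M=G'\backslash X'$.*

In (i), the homotopy inverse and the homotopies are also equivariant. The kernel in (ii) is not mentioned in [CS24]. It can be nontrivial, for example when $\Gamma_j$ is generated by the reflections of $\mathbb R$ in $0$ and $1/j$.

### Previous proofs

The proof in [CS24, §§4.3–4.4] rests on five substantial results:

- the Margulis lemma of Breuillard–Green–Tao [BGT], which depends on the structure theory of approximate groups;
- the splitting theorem for collapsed actions [CS23];
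- the comparison of free systole and diastole [CS23];
- a finiteness theorem for marked groups [CS23];
- Caprace's bound on translation lengths in totally disconnected groups [Cap].

Cavallucci [Cav] extends the description of limits to totally disconnected unimodular groups by the same scheme. Zamora's recent work on nilpotency in limit groups [Z], in the Ricci setting, also relies on [BGT]. I know of no earlier proof of the Theorem by another route.

### What is new

The proof below uses none of those five results. It also avoids the solution of Hilbert's fifth problem, the Caprace–Monod structure theory, and all dimension and packing estimates. There are three simplifications.

1. A commutator inequality (Lemma 2) gives a short direct proof of the Margulis lemma we need (Proposition 3).
2. We never split $X_j$. One well-placed flat in $X_j$ shows that the elements of $G^\circ$ have constant displacement.
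3. Small subgroups fix large balls pointwise. This gives both the systole bound and the discreteness in (i).

Several ideas are borrowed. Lemma 1 is the standard minimality argument; compare [CM, Theorem 6.1]. Proposition 3 follows the classical pattern of Bieberbach, Zassenhaus and Margulis [BGS, §8]. The choice of a point with a maximal almost-stabilizer comes from [CS22] and [CS24, §3.1]. Comparing presentations of nearby lattices is also standard; see [GL].

## 2. Background

### Textbook facts

Numbers in brackets refer to [BH]. Facts (T1)–(T6) concern an arbitrary space.

**(T1)** The projection onto a nonempty closed convex set $C$ is 1-Lipschitz. If $x\notin C$ projects to $p$, then $\angle_p(x,c)\ge\pi/2$ for all $c\in C\setminus\{p\}$. A nonempty bounded set lies in a unique ball of least radius, whose centre is its *circumcentre* [II.2.4, II.2.7].

**(T2)** Any four points satisfy Reshetnyak's quadrilateral inequality
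$$\big|d(a,y)^2-d(a,y')^2-d(b,y)^2+d(b,y')^2\big|\le 2\,d(a,b)\,d(y,y').$$
In the plane this is Cauchy–Schwarz. The general case follows from the four-point condition [II.1.11], applied once for each sign.

**(T3)** The set $\operatorname{Min}(g)$ is closed and convex, and it is nonempty if $g$ belongs to a lattice. For $y\in\operatorname{Min}(g)$ and $n\ge1$ we have $|g^n|_y=n\tau(g)$ [II.6.2, II.6.8, II.6.10].

**(T4)** A virtually solvable subgroup of a lattice preserves a convex subset isometric to some $\mathbb R^k$, $k\ge0$, and acts cocompactly on it. This combines the Solvable Subgroup and Flat Torus Theorems [II.7.8, II.7.2].

**(T5)** The space splits as $Y\times\mathbb R^n$ so that the isometries with constant displacement are exactly the translations of $\mathbb R^n$ [II.6.15].

**(T6)** Let $\Gamma$ be a $D$-cocompact lattice, $o$ a point, and $R>2D$. Then $\Gamma$ is presented by the generators $S=\{g:|g|_o<R\}$ and all the relations $st=u$ that hold among them. This is [I.8.10], applied to the open ball of radius $R/2$.

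We also use three classical theorems.

- **Bieberbach:** the translations in a discrete cocompact group of isometries of $\mathbb R^k$ span $\mathbb R^k$.
- **Peter–Weyl:** every identity neighbourhood in a compact group contains the kernel of a continuous homomorphism to some $U(N)$.
- **Van Dantzig:** every identity neighbourhood in a totally disconnected locally compact group contains a compact open subgroup. Consequently, Hausdorff quotients of such a group are totally disconnected.

### Convergence

Let $o_j$ and $o$ be the base points. As usual, the limit space is taken complete and the limit group closed. Convergence [Fuk] provides numbers $\eta_j\to0$ and the following maps.

- Base-point-preserving maps $f_j$ from the $1/\eta_j$-ball of $X_j$ to that of $X$, with distortion at most $\eta_j$ and $\eta_j$-dense image.
- Maps $\phi_j$ from $\Gamma_j$ to $G$ and $\psi_j$ from $G$ to $\Gamma_j$, defined on the elements that move the base point less than $1/\eta_j$. Wherever defined, they satisfy
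$$d(f_j(gx),\phi_j(g)f_j(x))\le\eta_j,\qquad d(f_j(\psi_j(h)x),hf_j(x))\le\eta_j.$$

Balls of $X$ are totally bounded, so $X$ is proper. By Arzelà–Ascoli, the sets $\{g\in G:|g|_x\le r\}$ are compact.

Call a sequence $x_j\in X_j$ or $g_j\in\Gamma_j$ *bounded* if $d(o_j,x_j)$ or $|g_j|_{o_j}$ is bounded. For bounded sequences, write $x_j\to x$ if $f_j(x_j)\to x$, and $g_j\to g$ if $\phi_j(g_j)\to g$. Equivalently, $g_j\to g$ means that $g_jx_j\to gx$ whenever $x_j\to x$. The definition gives the following rules, also along subsequences.

**(C1)** Every point of $X$ and every element of $G$ is a limit. Distances, products, inverses and the action pass to the limit.

**(C2)** Every bounded sequence of points or of group elements has a convergent subsequence.

**(C3)** If $g_j\to g$ and $x_j\to x$, then $\limsup\|g_j\|_{x_j,r}\le\|g\|_{x,r}$. To see this, apply (C2) to points where the maxima are attained.

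The first assertions of the Theorem are now routine. The limit $X$ is CAT(0) by [BH, II.3.10]. If $x_j\to x$ and $y_j\to y\ne x$, then geodesic lines through $x_j,y_j$ subconverge to a line through $x,y$. So $X$ is geodesically complete.

By (C1) and (C2), $d(x_j,\Gamma_jy_j)\to d(x,Gy)$ whenever $x_j\to x$ and $y_j\to y$. Hence $G$ is $D$-cocompact. By (C2) again,
$$d(x,\Gamma_jy)-d(f_j(x),Gf_j(y))\to0\quad\text{uniformly for }x,y\in B(o_j,D+1).$$
This ball maps onto $M_j$, and its image in $M$ is $\eta_j$-dense for large $j$. Thus $M_j\to M$.

## 3. Two consequences of geodesic completeness

**Lemma 1.** *Let $C$ be a nonempty closed convex subset of a space, and let $r>0$. If every point of $B(x,r)$ is within distance $r$ of $C$, then $x\in C$.*

*Proof.* Otherwise let $p\ne x$ be the projection of $x$ onto $C$. Extend $[p,x]$ beyond $x$ by length $r$, to a point $y$. By (T1), $\angle_p(y,c)\ge\pi/2$ for all $c\in C\setminus\{p\}$. Hence $d(y,C)=d(y,p)>r$, a contradiction. ∎

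Write $[g,h]=g^{-1}h^{-1}gh$.

**Lemma 2 (commutator inequality).** *If isometries $g,h$ of a space satisfy $\|g\|_x,\|h\|_x\le\frac18$, then*
$$|[g,h]|_x\le\tfrac14\big(|g|_x+|h|_x\big).$$

*Proof.* Put $t=|[g,h]|_x=d(hgx,ghx)$, and assume $t>0$. Extend $[hgx,ghx]$ beyond $ghx$ by length $\frac12$, to a point $z$. Then $d(x,z)\le|g|_x+|h|_x+\frac12\le1$, so $|g|_z,|h|_z\le\frac18$.

Let $q=d(z,\cdot)^2$ and $c=q(gx)+q(hx)-q(x)$. Apply (T2) to $(a,b,y,y')=(g^{-1}z,z,hx,x)$, and again with $g$ and $h$ exchanged. This gives
$$|q(ghx)-c|\le2|g|_z|h|_x,\qquad |q(hgx)-c|\le2|h|_z|g|_x.$$
Therefore
$$t\le(t+\tfrac12)^2-\tfrac14=q(hgx)-q(ghx)\le\tfrac14\big(|g|_x+|h|_x\big).\qquad∎$$

## 4. Small elements of the lattices

For $x\in X_j$, let $\Sigma_j(x,\varepsilon)=\{g\in\Gamma_j:|g|_x\le\varepsilon\}$. This set is finite and symmetric, and contains $1$.

**Proposition 3 (Margulis lemma).** *There is $\varepsilon>0$ such that $\langle\Sigma_j(x,\varepsilon)\rangle$ is virtually solvable for all large $j$ and all $x\in X_j$.*

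*Proof.* Suppose not. Along a subsequence there are $\varepsilon_j\to0$ and points $x_j$ such that the group $\Lambda_j$ generated by $\Sigma_j=\Sigma_j(x_j,\varepsilon_j)$ is not virtually solvable. By cocompactness and (C2), we may assume that $x_j\to x$.

*Step 1: a set closed under commutators.* The stabilizer $K=G_x$ is compact. By Peter–Weyl, there is a continuous homomorphism $\pi:K\to U(N)$ whose kernel lies in the open set $\{k:\|k\|_x<\frac18\}$. Put $\rho(k)=\|\pi(k)-I\|_{\rm op}$. There are $\theta\in(0,\frac12)$ and $m\ge1$ such that the following hold in $K$.

- (a) If $\rho(k)\le\theta$, then $\|k\|_x<\frac18$.
- (b) If $\rho(k),\rho(l)\le\theta$, then $\rho([k,l])<\theta$.
- (c) Any list of $m+1$ elements has two entries $k,l$ with $\rho(k^{-1}l)=\rho(l^{-1}k)<\theta$.

Indeed, (a) holds for small $\theta$ by compactness. The identity $AB-BA=(A-I)(B-I)-(B-I)(A-I)$ gives $\rho([k,l])\le2\rho(k)\rho(l)$, and hence (b). Compactness of $U(N)$ gives (c).

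Extend $\rho$ to a continuous function on $G$ by Tietze's theorem. Put $\rho_j=\rho\circ\phi_j$, so that $g_j\to g$ implies $\rho_j(g_j)\to\rho(g)$. Define the finite symmetric set
$$U_j=\{g\in\Lambda_j:\ |g|_{x_j}\le2m\varepsilon_j,\ \ \rho_j(g)\le\theta,\ \ \rho_j(g^{-1})\le\theta\}.$$
For large $j$ we have:

- (a′) $\|g\|_{x_j}\le\frac18$ for all $g\in U_j$.
- (b′) $\rho_j([g,h])\le\theta$ for all $g,h\in U_j$.
- (c′) Any list of $m+1$ elements of the product set $\Sigma_j^m$ has two entries $g,h$ with $g^{-1}h\in U_j$.

Suppose one of these fails infinitely often, and pass to a subsequence along which the offending elements converge. Their limits lie in $K$, and limits of elements of $U_j$ satisfy $\rho\le\theta$. By (C1) and (C3), this contradicts the strict inequality in (a), (b) or (c). For (c′), note that $|g^{-1}h|_{x_j}\le2m\varepsilon_j$ holds automatically.

Fix such a large $j$. For $n\ge0$ put
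$$S_n=\{g\in U_j:|g|_{x_j}\le2^{-n}\cdot2m\varepsilon_j\},\qquad H_n=\langle S_n\rangle.$$
Since $[g,h]^{-1}=[h,g]$, Lemma 2 together with (a′) and (b′) gives
$$[g,h]\in S_{n+1}\subseteq S_n\quad\text{for all }g,h\in S_n.$$
Hence $H_{n+1}$ is normal in $H_n$, with abelian quotient.

*Step 2: $H_0$ is virtually solvable.* As $U_j$ is finite, $H_n$ fixes $x_j$ for large $n$, and is then finite. We use downward induction on $n$.

Suppose that $H_{n+1}$ is virtually solvable. Being finitely generated, it has a characteristic solvable subgroup $P$ of finite index. In $H_n/P$, the centralizer $Z$ of the finite normal subgroup $H_{n+1}/P$ has finite index. Its commutator subgroup lies in $H_{n+1}/P$, so it is central in $Z$. Thus $Z$ is solvable, and $H_n$ is virtually solvable.

*Step 3: $H_0$ has finite index in $\Lambda_j$.* By (c′), each of the $m+1$ sets
$$H_0\subseteq\Sigma_jH_0\subseteq\dots\subseteq\Sigma_j^mH_0$$
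is a union of at most $m$ left cosets of $H_0$. So two consecutive sets coincide. That set is invariant under left multiplication by $\Sigma_j$, and therefore equals $\Lambda_j$.

Thus $\Lambda_j$ is virtually solvable, a contradiction. ∎

Fix $\varepsilon\le\frac14$ as in Proposition 3.

**Proposition 4.** *For all large $j$ there is $p_j\in B(o_j,D)$ such that $p_j\in\operatorname{Min}(g)$ for every $g$ in the group*
$$T_j=\big\langle\,g\in\Gamma_j:\|g\|_{p_j}\le\varepsilon\,\big\rangle.$$

*Proof.* The function $x\mapsto\#\Sigma_j(x,\varepsilon)$ is $\Gamma_j$-invariant, so it is bounded by $\#\Sigma_j(o_j,2D+\varepsilon)$. Choose $x$ where it is largest. By Proposition 3 and (T4), the group $\Lambda=\langle\Sigma_j(x,\varepsilon)\rangle$ acts cocompactly on an invariant flat $F\cong\mathbb R^k$.

Projection onto $F$ commutes with $\Lambda$ and is 1-Lipschitz, so it does not increase the displacement of any element of $\Lambda$. Let $p$ be the projection of $x$. Then $\Sigma_j(x,\varepsilon)\subseteq\Sigma_j(p,\varepsilon)$, and maximality forces equality.

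Let $g\in\Gamma_j$ satisfy $\|g\|_p\le\varepsilon$. Then $g\in\Lambda$. Taking $p$ as the origin, $g$ acts on $F$ by $v\mapsto Av+b$ with $A$ orthogonal, and $\|A-I\|_{\rm op}\le2\varepsilon<1$.

By Bieberbach's theorem, the translations of $F$ induced by $\Lambda$ form a discrete spanning subgroup $L$ of $\mathbb R^k$. Conjugation by $g$ shows that $A$ preserves $L$. So $A-I$ is a strict contraction mapping $L$ into itself, and some power of it kills a basis of $L$. Thus $A$ is unipotent and orthogonal, which forces $A=I$.

Consequently, any product $h$ of such elements acts on $F$ as a translation. Its displacement is constant on $F$ and, by projection, no smaller elsewhere. So $p\in\operatorname{Min}(h)$. The same conclusion holds for every $\Gamma_j$-translate of $p$, and we let $p_j$ be a translate in $B(o_j,D)$. ∎

## 5. Proof of the Theorem

### 5.1. The identity component consists of translations

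Take a subsequence along which $p_j\to p$. The set $W=\{g\in G:\|g\|_p<\varepsilon\}$ generates an open subgroup of $G$, which contains $G^\circ$. By (C1) and (C3), every element of $W$ is a limit of elements of $T_j$. Hence so is every element of $G^\circ$.

Let $g\in G^\circ$ and $y\in X$. Choose $g_j\in T_j$ and $y_j\in X_j$ converging to them. Proposition 4 gives $|g_j|_{p_j}\le|g_j|_{y_j}$, so $|g|_p\le|g|_y$. Thus the closed convex set
$$C=\bigcap_{g\in G^\circ}\operatorname{Min}(g)$$
contains $p$. It is $G$-invariant because $G^\circ$ is normal, so every point of $X$ is within distance $D$ of it. Lemma 1 gives $C=X$.

Every element of $G^\circ$ therefore has constant displacement. By (T5), $G^\circ$ is a closed connected subgroup of the translation group $\mathbb R^n$, that is, a linear subspace. Hence
$$X=X'\times\mathbb R^\ell,\qquad G^\circ=\{1\}\times\operatorname{Transl}(\mathbb R^\ell),\qquad \ell\ge0.$$
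As a factor of a space, $X'$ is a space.

We now return to the full sequence. We show that $\ell\ge1$ gives case (ii) and that $\ell=0$ gives case (i).

### 5.2. The case $\ell\ge1$

Let $0<t<\varepsilon$. Choose a translation $g\in G^\circ$ of length $t$, and $g_j\to g$. By (C1) and (C2), $|g_j|_{y_j}\to t$ for every bounded sequence $y_j$. Hence $\|g_j\|_{p_j}\to t$, and $g_j\in T_j$ for large $j$. Proposition 4 gives $\tau(g_j)=|g_j|_{p_j}\to t$. As $t>0$ can be arbitrarily small, $\operatorname{sys}(\Gamma_j)\to0$.

The group $G$ permutes the $G^\circ$-orbits $\{x'\}\times\mathbb R^\ell$, so it preserves the product decomposition [BH, I.5.3(4)]. We obtain a continuous homomorphism $\sigma:G'\to\operatorname{Isom}(X')$, and $M=G'\backslash X'$.

Write $o=(o',0)$. If an element of $G'$ moves $o'$ by at most $r$, then it has a representative $g\in G$ with $|g|_o\le r$, because we can correct any representative by a translation. Such $g$ form a compact set. So $\sigma$ is a proper map, and its image is closed and topologically isomorphic to $G'/\ker\sigma$.

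The locally compact group $G'=G/G^\circ$ is totally disconnected, hence so is this image. Finally, $\ker\sigma\cong G\cap(\{1\}\times O(\ell))$ is a totally disconnected compact Lie group, so it is finite. This proves (ii).

### 5.3. The case $\ell=0$

Now $G$ is totally disconnected. By van Dantzig's theorem, it has a compact open subgroup $Q\subseteq\{g:\|g\|_{o,D+1}<1\}$. Put
$$Q_j=\{g\in\Gamma_j:\ |g|_{o_j}\le1,\ \ \phi_j(g)\in Q\}.$$
Since $Q$ is open and closed, for $g_j\to g$ along any subsequence we have
$$g\in Q\iff g_j\in Q_j\text{ for all large }j.\tag{1}$$

For large $j$, the set $Q_j$ is a subgroup whose elements satisfy $\|g\|_{o_j,D+1}\le1$. Indeed, $1\in Q_j$ for large $j$. Any sequences $g_j,h_j\in Q_j$ subconverge to elements of $Q$. Along such a subsequence, (1) and (C3) eventually give $g_j^{-1}h_j\in Q_j$ and $\|g_j\|_{o_j,D+1}<1$.

For $y\in B(o_j,D+1)$, the orbit $Q_jy$ lies in $B(y,1)$. Its circumcentre is fixed by $Q_j$ and is within distance $1$ of $y$. Apply Lemma 1, with $r=1$, to the fixed set of $Q_j$. For large $j$ we get:
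$$Q_j\text{ fixes }B(o_j,D)\text{ pointwise.}\tag{2}$$

**The systoles are bounded below.** Suppose that $\liminf\operatorname{sys}(\Gamma_j)=0$. By (T3), along a subsequence there are $g_j\in\Gamma_j$ with $0<\tau(g_j)\to0$. After conjugating, we may choose $y_j\in\operatorname{Min}(g_j)\cap B(o_j,D)$. By (C2) we may assume that $y_j\to y$ and $g_j\to g$. Then $gy=y$.

The open subgroup $Q\cap G_y$ of the compact group $G_y$ has finite index, so $g^n\in Q$ for some $n\ge1$. By (1) and (2), $g_j^n$ fixes $y_j$ for large $j$. This contradicts $|g_j^n|_{y_j}=n\tau(g_j)>0$.

From now on, assume that the $\Gamma_j$ are nonsingular.

**Discreteness.** By cocompactness, some point of $B(o_j,D)$ has trivial stabilizer. So $Q_j=\{1\}$ for large $j$, by (2). Then (1) gives $Q=\{1\}$, and $G$ is discrete. Applying (1) to $g_j^{-1}h_j$ also shows:
$$\text{if }g_j\to g\text{ and }h_j\to g,\text{ then }g_j=h_j\text{ for all large }j.\tag{3}$$

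**Isomorphism.** Choose $R>2D$ outside the countable set $\{|g|_o:g\in G\}$. Consider the finite sets
$$E=\{g\in G:|g|_o<R\},\qquad E_j=\{g\in\Gamma_j:|g|_{o_j}<R\}.$$
For each $s\in E$ choose $s_j\to s$. For large $j$, the map $s\mapsto s_j$ is an injection $E\to E_j$.

It is also onto for large $j$. Otherwise, elements of $E_j$ outside its image would subconverge to some $s$ with $|s|_o\le R$. Then $s\in E$ by the choice of $R$, which contradicts (3).

By (C1) and (3), for large $j$ and all $s,t,u\in E$, we have $st=u$ if and only if $s_jt_j=u_j$. So the presentations (T6) of $\Gamma_j$ and $G$ coincide. This gives an isomorphism $\alpha:\Gamma_j\to G$.

**Homotopy equivalence.** Fix such a $j$, and put $w(t)=\max(0,D+1-t)$. For $y\in X_j$, consider the function on $X$ given by
$$z\longmapsto\sum_{\gamma\in\Gamma_j}w\big(d(y,\gamma o_j)\big)\,d\big(z,\alpha(\gamma)o\big)^2.$$
The sum is locally finite in $y$, and some weight is at least $1$. The function is therefore proper and strictly convex, so it has a unique minimum point $\Phi(y)$.

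By uniqueness, $\Phi:X_j\to X$ is $\alpha$-equivariant. It is also continuous: if $y_n\to y$, then the points $\Phi(y_n)$ stay bounded, and each of their accumulation points minimizes the function attached to $y$.

The same construction gives a continuous $\alpha^{-1}$-equivariant map $\Psi:X\to X_j$. Geodesics are unique and vary continuously with their endpoints. So the geodesic homotopies from $\Psi\Phi$ and $\Phi\Psi$ to the identity maps are continuous and equivariant. This proves (i) and completes the proof of the Theorem. ∎

**Remark.** The paper [CS24] also records that a packing bound common to the $X_j$ passes to $X$ and $X'$. This follows from (C1), by approximating a finite separated subset of a ball, and from the isometric embedding of $X'$ in $X$.

## References

- [BGS] W. Ballmann, M. Gromov, V. Schroeder, *Manifolds of Nonpositive Curvature*, Birkhäuser, 1985.
- [BGT] E. Breuillard, B. Green, T. Tao, *The structure of approximate groups*, Publ. Math. IHÉS 116 (2012).
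- [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [Cap] P.-E. Caprace, *Amenable groups and Hadamard spaces with a totally disconnected isometry group*, Comment. Math. Helv. 84 (2009).
- [CM] P.-E. Caprace, N. Monod, *Isometry groups of non-positively curved spaces: structure theory*, J. Topol. 2 (2009).
- [Cav] N. Cavallucci, *A GH-compactification of CAT(0)-groups via totally disconnected, unimodular actions*, arXiv:2307.05640.
- [CS22] N. Cavallucci, A. Sambusetti, *Thin actions on CAT(0) spaces*, arXiv:2210.01085.
- [CS23] N. Cavallucci, A. Sambusetti, *Finiteness of CAT(0) group actions*, arXiv:2304.10763.
- [CS24] N. Cavallucci, A. Sambusetti, *Convergence and collapsing of CAT(0)-lattices*, arXiv:2405.01595.
- [Fuk] K. Fukaya, *Theory of convergence for Riemannian orbifolds*, Japan. J. Math. 12 (1986).
- [GL] T. Gelander, A. Levit, *Local rigidity of uniform lattices*, arXiv:1605.01693.
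- [Z] S. Zamora, *Convergence of symmetries: nilpotency, dimension, and perfectness*, arXiv:2608.30990.
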